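\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[letterpaper, hmargin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\BPS}{\mathcal{BPS}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
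\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Intersection cohomology of non-orientable character varieties]{Arithmetic of non-orientable character varieties and their intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every rank, the intersection $E$-polynomials of the $GL_n(\C)$ and $SL_n(\C)$-character varieties of all closed non-orientable surfaces of negative Euler characteristic. The main step is a structure theorem: the BPS sheaf of the character stack is an extension of the intersection complex of the character variety by a term coming from the orientation double cover. This reduces the problem to counting homomorphisms into finite general linear groups. In odd rank the extra term vanishes, and the answer for $GL_n(\C)$ is, up to a simple factor, the formula of Hausel and Rodriguez-Villegas with the genus allowed to be a half-integer.
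\end{abstract}


\maketitle

\section{Introduction}

Let $\Sigma_k$ be the connected sum of $k\ge 3$ real projective planes. Put $r=k-2=-\chi(\Sigma_k)$ and
\[
\Gamma=\pi_1(\Sigma_k)=\langle a_1,\dots,a_k \;|\; a_1^2\cdots a_k^2=1\rangle .
\]
We write $M_n=Rep(\Gamma,GL_n(\C))$ and $\widetilde M_n=Rep(\Gamma,SL_n(\C))$ for the character varieties, whose points are the semisimple representations of $\Gamma$. These varieties are singular in general. In this paper we compute, for all $n$ and $k$, their intersection $E$-polynomials $IE$, which record the virtual Hodge numbers of compactly supported intersection cohomology.\\

The arithmetic study of character varieties goes back to Hausel and Rodriguez-Villegas \cite{harv}, who treated the smooth twisted varieties of orientable surfaces. Baraglia and Hekmati \cite{bahe} adapted the method to singular varieties. For $\Sigma_k$ they obtained the ordinary $E$-polynomials in rank $2$, by a stratification whose complexity grows quickly with the rank. Letellier and Rodriguez-Villegas \cite{lerv} then counted the points of the stack $\fM_n=[\Hom(\Gamma,GL_n)/GL_n]$ for every $n$; see also \cite{sco}. As they point out, twisting gives no smooth substitute for $M_n$, because a scalar on the right hand side of the relation can be absorbed into $a_1$.

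There are two established ways to pass from a stack of representations to the intersection cohomology of its moduli space. The theorem of Meinhardt and Reineke \cite{mere} requires the stack to be smooth, as it is for free groups. The theorem of Davison, Hennecart and Schlegel Mejia \cite{dhs} requires a $2$-Calabi--Yau structure, and so covers orientable surfaces (the rank $2$ case was worked out by Mauri \cite{mau}). Neither hypothesis holds for $\Sigma_k$. Our first result is the corresponding theorem for non-orientable surfaces.\\

Let $\widehat{\fM}_m$ be the stack of rank $m$ local systems on the orientation cover of $\Sigma_k$. Let $p\colon\fM_n\to M_n$ be semisimplification, and let $\hat p\colon \widehat\fM_m\to M_{2m}$ be induction followed by semisimplification. The deck transformation acts on $\hat p_!\Q$. Set $\LL=H^*_c(\C)$ and $\HH=\bigoplus_{i\ge0}\LL^{-i-1/2}$. Symmetric powers are formed using the direct sum map of $\bigsqcup_n M_n$, and the intersection complex $IC$ is normalised to be $\Q$ on the smooth locus.

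\begin{theorem}\label{thmstructure}
The variety $M_n$ has pure dimension $rn^2+1$. There are monodromic mixed Hodge modules $B_n$ on $M_n$ and $P_m$ on $M_{2m}$, the latter with an involution, and isomorphisms of total cohomology modules
\begin{align}
\bigoplus_{n\ge0}p_!\Q_{\fM_n}\otimes\LL^{-rn^2/2}&\cong\Sym\Big(\bigoplus_{n\ge1}B_n\otimes\HH\Big),\label{equsym1}\\
\bigoplus_{m\ge0}\hat p_!\Q_{\widehat\fM_m}\otimes\LL^{-rm^2}&\cong\Sym\Big(\bigoplus_{m\ge1}P_m(-1)[-1]\otimes\HH\Big),\label{equsym2}
\end{align}
the second of which respects the involutions. If $n$ is odd, then $B_n\cong IC_{M_n}\otimes\LL^{-(rn^2+1)/2}$. If $n=2m$ and $P_m^+$ is the invariant part of $P_m$, then there is an exact sequence
\[
0\to P_m^+\to B_n\to IC_{M_n}\otimes\LL^{-(rn^2+1)/2}\to0 .
\]
\end{theorem}

The existence of complexes $B_n$ satisfying (\ref{equsym1}) is a case of the integrality theorem of Davison and Meinhardt \cite{dame}. What is new is their identification. It shows, for example, that in odd rank the mixed Hodge structure $IH^*_c(M_n)$ is a direct summand of $H_c^*(\fM_n)\otimes\LL$. In every rank it expresses $IE(M_n)$ and $IE(\widetilde M_n)$ in terms of numbers of homomorphisms, with no need to classify reducible representations.

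\subsection{Computations}\label{seccompu}
For a partition $\lambda$ put
\[
\cH_\lambda(q)=q^{-\langle\lambda,\lambda\rangle/2}\prod_{z}(q^{h(z)}-1),\qquad \langle\lambda,\lambda\rangle=\sum_j(2j-1)\lambda_j ,
\]
where $h(z)$ runs over the hook lengths. Let $\psi_j$ be the substitution $(q^{1/2},T)\mapsto(q^{j/2},T^j)$, and let $\Log=\sum_{j\ge1}\frac{\mu(j)}{j}\psi_j\circ\log$, where $\mu$ is the M\"obius function. Let $J_{a}(d)$ be the number of elements of order $d$ in $(\mathbb Z/d)^{a}$. The answer is simplest in odd rank.

\begin{theorem}[Odd rank]\label{thmodd}
Let $K_{a,n}(q)=\Coeff_{T^n}\Log\sum_\lambda\cH_\lambda(q)^aT^{|\lambda|}$. If $n$ is odd, then:
\begin{align*}
IE(M_n)&=2(q-1)\,q^{rn^2/2}K_{r,n}(q),\\
IE(\widetilde M_n)&=\frac{q^{rn^2/2}}{(q-1)^r}\sum_{d|n}J_{k-1}(d)\,K_{dr,n/d}(q).
\end{align*}
Both polynomials satisfy $q^{D}IE(1/q)=(-1)^{D}IE(q)$, where $D$ is the dimension of the variety.
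\end{theorem}

By \cite{harv}, the smooth twisted $GL_n(\C)$-character variety in genus $g$ has $E$-polynomial $(q-1)^2q^{(g-1)n^2}K_{2g-2,n}(q)$. Hence $IE(M_n)$ is $2/(q-1)$ times this expression at $g=k/2$.\\

For general $n$ we need, for positive integers $o|N$, the series
\[
Z_{N,o}=\sum_\lambda\cH_\lambda(q^o)^{rN/o}\big((-1)^rT\big)^{N|\lambda|},\qquad
U_{N,o}=\sum_{j\ge1}\frac{\mu(j)}{j}\,\psi_j\log Z_{N,\,o/\gcd(o,j)} .
\]
Put $V_d=\frac1d\sum_{o|d}J_1(o)U_{2d,o}$ and, for $o=1,2$,
\[
G_{d,o}=\frac{q-q^{-1}}{2}\,V_d+\frac{q+q^{-1}}{2}\,U_{2d,2}+2U_{\lcm(d,o),o}-U_{2d,o}.
\]

\begin{theorem}[Arbitrary rank]\label{thmall}
For all $n\ge1$ and $k\ge3$:
\begin{align*}
IE(M_n)&=(q-1)(-q^{1/2})^{rn^2}\Coeff_{T^n}G_{1,1},\\
IE(\widetilde M_n)&=\frac{(-q^{1/2})^{rn^2}}{2(q-1)^r}\sum_{d|n}J_{k-1}(d)\Coeff_{T^n}\Big(G_{d,1}+(-1)^{k\lfloor n/2\rfloor}G_{d,2}\Big).
\end{align*}
\end{theorem}

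As far as we know, these formulas are new for every $n\ge2$. They determine virtual Hodge numbers; we do not compute individual Betti numbers. At $q=1$ almost all terms disappear.

\begin{theorem}[Euler characteristics]\label{thmeuler}
The Euler characteristic of $IH^*_c(\widetilde M_n)$ is $c\,\mu(n)\,n^{k-3}$, where
\[
c=\begin{cases}1&\text{if $n$ is odd,}\\ -2^k&\text{if $n$ and $k$ are even,}\\ 2^k-2&\text{if $n$ is even and $k$ is odd.}\end{cases}
\]
\end{theorem}

\subsection{Structure of paper}
The general results that we quote are collected in \textsection\ref{secprelim}. In \textsection\ref{secdim} we bound the dimensions of the fibres of $p$. In \textsection\ref{secbps} we analyse a sheaf of vanishing cycles attached to the relation of $\Gamma$ and prove Theorem \ref{thmstructure}. In \textsection\ref{seccounting} we turn this theorem into three counting problems and solve them by character theory. The formulas above are deduced in \textsection\ref{seccomput}, which ends with the cases $n=2,3$.

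\section{$E$-polynomials and vanishing cycles}\label{secprelim}

The $E$-polynomial of a graded mixed Hodge structure $H^*$ is $\sum(-1)^ih^{a,b}(H^i)u^av^b$. Applying this to $H_c^*(X)$ and to $IH^*_c(X)=H_c^*(X,IC_X)$ gives $E(X)$ and $IE(X)$. We write $q=uv$.

\begin{theorem}[Katz {\cite[Appendix]{harv}}]\label{thmkatz}
Consider an integral linear combination of varieties defined over a finitely generated ring $R\subset\C$. If for every homomorphism $R\to\F_q$ its number of $\F_q$-points is given by one polynomial in $q$, then that polynomial is its $E$-polynomial.
\end{theorem}

We use monodromic mixed Hodge modules with the conventions of \cite{dame}. The object $\LL^{1/2}$ lies in degree $1$ and has zero symmetric square. Its class is therefore written $-q^{1/2}$, so that the Adams operations act by $\psi_j(q^{1/2})=q^{j/2}$. All our stacks are global quotients $[X/G]$. Direct images from them are computed, in any bounded range of degrees, on the varieties $(X\times E)/G$, where $E$ is a large open subset of a representation on which $G$ acts freely. In this way the statements below apply equivariantly.

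For a function $f$ on a smooth variety or stack $X$, let $\Phi_f=\phi_f\Q_X\otimes\LL^{-\dim X/2}$ be the normalised sheaf of vanishing cycles. All our functions vanish on their critical loci. Besides the Thom--Sebastiani isomorphism $\Phi_{f\boxplus f'}\cong\Phi_f\boxtimes\Phi_{f'}$, we need three facts.

\begin{itemize}
\item[(1)] \emph{Dimensional reduction} \cite[Appendix A]{dav1}. Let $\pi\colon X\to Y$ be a vector bundle of rank $e$, and let $f$ be the pairing with a section of the dual bundle with zero locus $Y_0$. Then $\pi_!\phi_f\Q_X\cong\Q_{Y_0}\otimes\LL^e$.
\item[(2)] \emph{Stabilisation} \cite[Theorem 5.4 and \textsection5.4]{bbdjs}. Let $X'\subset X$ be smooth and closed, of even codimension, with $\Crit(f|_{X'})=\Crit(f)$ as schemes. The Hessian is then a non-degenerate form on the normal bundle $\mathcal N$ along $\Crit(f)$. The sheaves $\Phi_f$ and $\Phi_{f|_{X'}}$ differ by the rank one local system of the \emph{orientation cover of the Hessian}, that is, the double cover formed by the unit vectors of $\det\mathcal N$.
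\item[(3)] \emph{Contraction} \cite[Proposition 3.7.5]{kasc}. Let $\mathbb R_{>0}$ act on $\C^e$ with positive weights. Let $\mathcal F$ be a complex on $Y\times\C^e$ which is \emph{conic}, meaning that its cohomology sheaves are constant along the orbits. Then $i^!\mathcal F\cong pr_!\mathcal F$, where $i$ is the zero section and $pr$ is the projection to $Y$.
\end{itemize}

Let $X_n=GL_n^k\times\mathfrak{gl}_n$, with points $(x,\varphi)$, and put
\[
w(x)=x_1^2\cdots x_k^2,\qquad f(x,\varphi)=\tr\big(\varphi\,(w(x)-1)\big).
\]
The points of $X_n$ are the representations of the quiver with $k+1$ loops in which the first $k$ loops are invertible, and $f$ is the trace of a potential. Let $\Phi_n$ be the sheaf $\Phi_f$ on $[X_n/GL_n]$ and let $\pi\colon[X_n/GL_n]\to X_n/\!/GL_n$ be the natural map. The following is the Verdier dual of the relative integrality theorem for this quiver.

\begin{theorem}[Davison--Meinhardt {\cite[Theorem A]{dame}}, see also {\cite[\textsection2]{dav3}}]\label{thmdm}
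Let $\BPS_n=\phi_f\,IC_{X_n/\!/GL_n}\otimes\LL^{-(kn^2+1)/2}$. This is a self-dual monodromic mixed Hodge module, and there is an isomorphism of complexes
\[
\bigoplus_{n\ge0}\pi_!\Phi_n\cong\Sym\Big(\bigoplus_{n\ge1}\BPS_n\otimes\HH\Big).
\]
\end{theorem}

\section{Dimensions of strata}\label{secdim}

Let $\omega$ be the orientation character, so $\omega(a_i)=-1$, and write $V\omega=V\otimes\omega$. The surface $\Sigma_k$ is aspherical. Hence for finite-dimensional representations $V,W$ we have
\begin{equation}\label{equext}
\sum_i(-1)^i\dim\Ext^i(V,W)=-r\dim V\dim W,\qquad \Ext^2(V,W)\cong\Hom(W,V\omega)^*,
\end{equation}
the second by Poincar\'e duality.

Let $M_n^\circ\subset M_n$ be the open set of simple $V$ with $V\not\cong V\omega$. There $\Ext^2(V,V)=0$, so $M_n^\circ$ is smooth of dimension $rn^2+1$, and $p$ is a $\C^*$-gerbe over it. A simple $V\cong V\omega$ of rank $n$ is induced from a simple local system of rank $n/2$ on the orientation cover, which has genus $k-1$. Such $V$ depend on at most $rn^2/2+2$ parameters.

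Given $V\in M_n$, sort its simple summands into distinct $\omega$-orbits $\{S_a,S_a\omega\}$, $1\le a\le c$. Let $n_a=\dim S_a$, and let $m_a$ be the number of summands in the $a$-th orbit, counted with multiplicity. Set
\[
\delta_a=\begin{cases}rn_a^2+1&\text{if }S_a\not\cong S_a\omega,\\ rn_a^2/2+2&\text{if }S_a\cong S_a\omega,\end{cases}\qquad \delta(V)=\sum_a\delta_a .
\]
These numerical data divide $M_n$ into finitely many constructible strata, and the stratum of $V$ has dimension at most $\delta(V)$. Since $r\geq1$ we have $\delta(V)\le rn^2+1$.

The next proof adapts the top-type filtrations of Crawley-Boevey \cite{cb}. The change is that each step removes a whole $\omega$-orbit.

\begin{lemma}\label{lemfibre}
The stack $p^{-1}(V)$ has dimension at most $\frac r2\big(n^2-\sum_am_an_a^2\big)-c$.
\end{lemma}
\begin{proof}
Let $E$ have semisimplification $V$. Working down from the top, we find a filtration $0=E_0\subset\dots\subset E_h=E$ and indices $a(j)$ with the following property: $Q_j=E_j/E_{j-1}$ is non-zero, and it is the largest quotient of $E_j$ which is a direct sum of members of the orbit $a(j)$. Only finitely many sequences $(Q_j)$ occur, so we may fix one and bound the dimension of the stack of such filtered representations. Put $t_j=\dim Q_j$ and $e_j=\dim\End(Q_j)$. Passing from $E_{j-1}$ to $E_j$ raises the dimension by at most
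\[
\dim\Ext^1(Q_j,E_{j-1})-\dim\Hom(Q_j,E_{j-1})-e_j=rt_j\sum_{i<j}t_i+\dim\Hom(E_{j-1},Q_j\omega)-e_j ,
\]
where we used (\ref{equext}). If no $i<j$ has $a(i)=a(j)$, then $\Hom(E_{j-1},Q_j\omega)=0$. Otherwise let $i$ be the largest such index. No composition factor of $E_{j-1}/E_i$ lies in the orbit $a(j)$, so $\Hom(E_{j-1},Q_j\omega)$ embeds in $\Hom(E_i,Q_j\omega)=\Hom(Q_i,Q_j\omega)$. As $Q_i$ and $Q_j$ are semisimple, this space has dimension at most $(e_i+e_j)/2$.

Now sum over the indices $j$ belonging to one orbit. The terms $e_j$ cancel, except for minus half of the first and minus half of the last, and these total at most $-1$. The dimension is therefore at most $\frac r2(n^2-\sum_jt_j^2)-c$. Finally $\sum_jt_j^2\ge\sum_am_an_a^2$.
\end{proof}

\begin{proposition}\label{propsmall}
If $V\notin M_n^\circ$, then $2\dim p^{-1}(V)+\delta(V)+1<rn^2$. Moreover $M_n^\circ$ is dense in $M_n$.
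\end{proposition}
\begin{proof}
By Lemma \ref{lemfibre},
\[
2\dim p^{-1}(V)+\delta(V)+1-rn^2\le1+\sum_a(\delta_a-2-rm_an_a^2).
\]
If $S_a\cong S_a\omega$, then $n_a\ge2$ and the $a$-th summand is at most $-2$. Otherwise it is at most $-1$, with equality only if $m_a=1$. So the right hand side is negative unless $V\in M_n^\circ$.

Adding the inequality $\delta(V)\le rn^2+1$ gives $\dim p^{-1}(V)+\delta(V)<rn^2$. Thus $p^{-1}(M_n\setminus M_n^\circ)$ has dimension less than $rn^2$. But $\Hom(\Gamma,GL_n)$ is cut out of $GL_n^k$ by $n^2$ equations, so every component of $\fM_n$ has dimension at least $rn^2$.
\end{proof}

\section{The BPS sheaf}\label{secbps}

For a smooth stack, an estimate like Proposition \ref{propsmall} identifies $B_n$ with the intersection complex, because $B_n$ is then self-dual \cite{mere}. In our case self-duality fails in even rank. We show that the failure is accounted for by the orientation cover of $\Sigma_k$.

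\subsection{The critical locus}\label{seccrit}
Put $g_i=x_1^2\cdots x_i^2$, with $g_0=1$.

\begin{lemma}
The critical scheme $C_n$ of $f$ on $X_n$ is defined by $w(x)=1$ and $x_i\varphi+\varphi x_i=0$ for $1\le i\le k$.
\end{lemma}
\begin{proof}
Varying $\varphi$ gives $w=1$. Given this, varying $x_i$ says that $x_i$ anticommutes with $g_i^{-1}\varphi g_{i-1}$, or equivalently with $g_{i-1}^{-1}\varphi g_{i-1}$. If $x_1,\dots,x_{i-1}$ anticommute with $\varphi$, then $g_{i-1}$ commutes with $\varphi$. The claim follows by induction on $i$.
\end{proof}

Let $\fc_n$ be the space of monic polynomials of degree $n$ in a variable $t$. Let $\fs_n\subset\fc_n$ consist of those whose multiset of roots is invariant under $t\mapsto-t$. The class of $x$ and the characteristic polynomial of $\varphi$ define a map
\[
\kappa\colon C_n/\!/GL_n\to M_n\times\fs_n .
\]
This map is finite. Indeed, the coordinate ring of the source is graded by the degree in $\varphi$, and its degree zero part is the coordinate ring of $M_n$. So it suffices to see that a nilpotent $\varphi$ vanishes at a semisimple point. This holds because $\ker\varphi$ is a subrepresentation of each simple summand.

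By Theorem \ref{thmdm}, $\BPS_n$ is supported on $C_n/\!/GL_n$. Put $\cA_n=\kappa_*\pi_!\Phi_n$ and $\cB_n=\kappa_*\BPS_n$. Then $\cB_n$ is a self-dual monodromic mixed Hodge module, and on the monoid $\bigsqcup_n M_n\times\fs_n$ we have
\begin{equation}\label{equsym3}
\bigoplus_n\cA_n\cong\Sym\Big(\bigoplus_n\cB_n\otimes\HH\Big).
\end{equation}
Both $\cA_n$ and $\cB_n$ are conic, since $f$ is homogeneous in $\varphi$. Define the complex $B_n=pr_!\cB_n$ on $M_n$. Dimensional reduction gives $pr_!\cA_n=p_!\Q\otimes\LL^{n^2-kn^2/2}$. Hence (\ref{equsym1}) holds, even as an isomorphism of complexes.\\

We will twice cut down $X_n$ by separating the eigenvalues of $\varphi$. Fix a block decomposition $n=n_1+n_2$, and let $L=GL_{n_1}\times GL_{n_2}$ and $\tau=\mathrm{diag}(1,-1)$. Let $X'\subset X_n$ be the locus where $\varphi=\mathrm{diag}(\varphi_1,\varphi_2)$ and $\spec\varphi_1\cap\spec\varphi_2=\varnothing$. The map $[X'/L]\to[X_n/GL_n]$ is \'etale.

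The involutions $(x_i,\varphi)\mapsto(\pm\tau x_i\tau,\tau\varphi\tau)$ preserve $f$, so their fixed loci $X^\pm$ satisfy $\Crit(f|_{X^\pm})=C_n\cap X^\pm$. On both loci $\varphi$ is block diagonal. The $x_i$ are block diagonal on $X^+$ and block antidiagonal on $X^-$. On $C_n\cap X'$ the $(a,b)$ block of $x_i$ satisfies $x_i^{ab}\varphi_b+\varphi_ax_i^{ab}=0$, so it vanishes scheme-theoretically wherever $\spec\varphi_a\cap-\spec\varphi_b=\varnothing$. Stabilisation therefore applies to $X^\pm\cap W^\pm\subset W^\pm$, where $W^\pm\subset X'$ are the open sets
\[
W^+=\{\spec\varphi_1\cap-\spec\varphi_2=\varnothing\},\qquad W^-=\{\spec\varphi_a\cap-\spec\varphi_a=\varnothing\text{ for }a=1,2\}.
\]

\subsection{The support}
The following argument is modelled on Davison's support lemma for preprojective algebras \cite{dav2}, with $\varphi^2$ in the role of the central element.

\begin{lemma}\label{lemsupport}
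If the stalk of $\BPS_n$ at a semisimple point $y=(x,\varphi)$ is non-zero, then $\varphi^2$ has only one eigenvalue.
\end{lemma}
\begin{proof}
The matrix $\varphi^2$ commutes with the $x_i$. If it has several eigenvalues, then $y=y_1\oplus y_2$, where $y_1,y_2\neq0$ and $\varphi_1^2,\varphi_2^2$ have disjoint spectra. Every point of $C_n$ lying over $y$ splits canonically in the same way, and so is conjugate to a point of $W^+$.

The normal bundle of $X^+$ in $X'$ is the sum of an upper right and a lower left part. The centre of $GL_{n_1}$ acts on these with weights $1$ and $-1$, so both are isotropic for the Hessian. This trivialises the orientation cover. By stabilisation and Thom--Sebastiani,
\[
(\pi_!\Phi_n)_y\cong(\pi_!\Phi_{n_1})_{y_1}\otimes(\pi_!\Phi_{n_2})_{y_2}.
\]
By Theorem \ref{thmdm}, the left hand side is a direct sum indexed by the unordered decompositions of $y$ into direct summands. The decompositions refining $y_1\oplus y_2$ already contribute a copy of the right hand side. All these spaces are finite-dimensional in each degree, so the remaining terms vanish. One of them is $(\BPS_n)_y\otimes\HH$.
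\end{proof}

Thus for odd $n$ the module $\cB_n$ is supported on $M_n\times\{t^n\}$. For $n=2m$ it is supported on the image of the closed embedding
\[
\Delta\colon M_n\times\C\to M_n\times\fs_n,\qquad (V,s)\mapsto\big(V,(t^2-s)^m\big).
\]
In both cases we regard $\cB_n$ as a module on $M_n\times\C$, supported at $s=0$ when $n$ is odd.

\subsection{The orientation cover}\label{seccover}
Now take $n_1=n_2=m$. Let $\sigma$ be the permutation matrix exchanging the two blocks, and let $L'=L\rtimes\langle\sigma\rangle$. On $X^-$ write $x_i=\left(\begin{smallmatrix}0&y_i\\ z_i&0\end{smallmatrix}\right)$. Then
\[
f|_{X^-}=\tr\varphi_1(w_1-1)+\tr\varphi_2(w_2-1),\qquad w_1=y_1z_1\cdots y_kz_k,\quad w_2=z_1y_1\cdots z_ky_k .
\]
Let $Y_m\subset GL_m^{2k}$ be defined by $w_1=w_2=1$. The standard cell decomposition of $\Sigma_k$ lifts to one of its orientation cover with two vertices, $2k$ edges and two faces. It shows that $\widehat\fM_m=[Y_m/L]$, that $\sigma$ acts as the deck transformation, and that $x$ is the induced representation.

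The next lemma is what singles out the invariant part of $P_m$, rather than the anti-invariant part, in Theorem \ref{thmstructure}.

\begin{lemma}\label{lemhessian}
Along $C_{2m}\cap W^-$, the orientation cover of the Hessian on the normal bundle of $X^-$ in $W^-$ has an $L'$-invariant section.
\end{lemma}
\begin{proof}
Let $\fp$ be the space of block antidiagonal matrices, with the form $\langle\eta,\eta'\rangle=\tr(\eta\eta')$. The deformations $x_i\mapsto\exp(\varepsilon_i)x_i$ with $\varepsilon_i\in\fp$ identify the normal bundle with $\fp^k$, equivariantly for $L'$. In the rest of the proof $x_i$ and $g_i$ act on $\fp$ by conjugation. Put
\[
A\eta=\eta\varphi-\varphi\eta,\qquad S\eta=\eta\varphi+\varphi\eta .
\]
Then $S$ is symmetric, while $A$ is skew, invertible and anticommutes with each $x_i$. For an operator $u$ between powers of $\fp$, let $u^\dagger$ be its adjoint and put $u^*=A^{-1}u^\dagger A$. Thus $x_i^*=-x_i^{-1}$ and $g_i^*=g_i^{-1}$.

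The deformation changes $w=1$ into $\exp(\eta_1)\cdots\exp(\eta_{2k})$, where $\eta_{2i-1}=g_{i-1}\varepsilon_i$ and $\eta_{2i}=g_{i-1}x_i\varepsilon_i$. The second order term of this product is $\frac12(\sum\eta_a)^2+\frac12\sum_{a<b}[\eta_a,\eta_b]$. Let $\partial$ be the row with entries $\partial_i=g_{i-1}(1+x_i)$, so that $\partial_i^*=(1-x_i^{-1})g_{i-1}^{-1}$. Let $R$ be the upper triangular $k\times k$ matrix with $R_{ii}=x_i$ and $R_{ij}=\partial_i^*\partial_j$ for $i<j$. The quadratic part of $4f$ is
\[
\langle\partial\varepsilon,S\partial\varepsilon\rangle+2\langle\varepsilon,AR\varepsilon\rangle .
\]
Since $R+R^*=\partial^*\partial$, the symmetric operator of this form is
\[
\partial^\dagger S\partial+A(R-R^*)=2AR+A\partial^*A^{-1}(S-A)\partial .
\]
Let $b$ be the column with entries $x_i-1$. Then $\partial b=g_k-1=0$, and
\[
(Rb)_i=x_i(x_i-1)+\partial_i^*(1-g_i)=\partial_i^*.
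\]
So the operator equals $2AR\,\big(1+\frac12bA^{-1}(S-A)\partial\big)$, and its last factor is unipotent.

The determinant of $R$ is constant, because the $x_i$ are orthogonal operators varying in a connected family. Let $\rho$ be the determinant of $A$ on the upper right block, so that $\det A|_\fp=(-1)^{m^2}\rho^2$. We have shown that the Hessian determinant is a non-zero constant times $\rho^{2k}$. If $\mathrm{vol}$ generates $\det\fp^k$, then a constant multiple of $\rho^{-k}\mathrm{vol}$ is a unit section. The group $L$ fixes both $\rho^k$ and $\mathrm{vol}$, and $\sigma$ multiplies each of them by $(-1)^{km^2}$.
\end{proof}

Let $\mathrm{sgn}$ be the rank one local system on $\C^*$ with monodromy $-1$.

\begin{proposition}\label{propcover}
There is a monodromic mixed Hodge module $P_m=P_m^+\oplus P_m^-$ on $M_{2m}$ such that
\[
\cB_{2m}|_{M_{2m}\times\C^*}\cong\big(P_m^+\boxtimes\Q\,\oplus\,P_m^-\boxtimes\mathrm{sgn}\big)[1].
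\]
With the involution equal to $\pm1$ on $P_m^\pm$, the isomorphism (\ref{equsym2}) holds.
\end{proposition}
\begin{proof}
Push the sheaf $\Phi_{f|_{X^-}}$ forward with compact supports from $[(C_{2m}\cap X^-)/L]$ to $M_{2m}\times\fc_m$, using the characteristic polynomial of $\varphi_1$. Call the result $\widehat\cA$. It is equivariant for $\sigma$, which fixes $M_{2m}$ and negates the roots in $\fc_m$. Dimensional reduction on $[X^-/L']$ gives an equivariant isomorphism of $pr_!\widehat\cA$ with
\[
\cC_m=\hat p_!\Q\otimes\LL^{-rm^2}.
\]

Let $\Omega\subset\fc_m$ be the set of $c$ for which $c(t)$ and $c(-t)$ are coprime. The map $e\colon\Omega\to\fs_{2m}$ given by $c\mapsto(-1)^mc(t)c(-t)$ is \'etale. A choice of $c$ splits $\C^{2m}$ into $\ker c(\varphi)$ and $\ker c(-\varphi)$. Hence the pullback of $[C_{2m}/GL_{2m}]$ along $e$ is $[(C_{2m}\cap W^-)/L]$, which is the part of $[(C_{2m}\cap X^-)/L]$ lying over $\Omega$. Stabilisation on $[W^-/L']$ and Lemma \ref{lemhessian} now give a $\sigma$-equivariant isomorphism
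\begin{equation}\label{equetale}
e^*\cA_{2m}\cong\widehat\cA|_{M_{2m}\times\Omega}.
\end{equation}

Next we show that $\widehat\cA$ is invariant under translation of the roots. The matrix $\xi(g)=\int_0^1\mathrm{adj}(1+v(g-1))\,dv$ is a conjugation equivariant polynomial function of $g$. It satisfies $\xi(1)=1$ and $\tr\xi(g)(g-1)=\det g-1$. Since $\det w_1=\det w_2$, the action
\[
(\varphi_1,\varphi_2)\mapsto\big(\varphi_1+u\,\xi(w_1),\ \varphi_2-u\,\xi(w_2)\big),\qquad u\in\C,
\]
preserves $f|_{X^-}$. It commutes with $L$ and is inverted by $\sigma$. On the critical locus it translates $\spec\varphi_1$ by $u$.

Write $\fc_m=\fc_m^0\times\C$, where the second coordinate is the mean of the roots. By the previous paragraph $\widehat\cA\cong\cA^0\boxtimes\Q_\C$, equivariantly for $\sigma$, and $\cA^0$ is conic. By contraction, the $!$-restriction of $\cA^0$ to the origin of $\fc_m^0$ is $pr_!\cA^0=\cC_m\otimes\LL^{-1}$. So the $!$-restriction of $\widehat\cA$ to the line $\{(t-u)^m\}$ is $(\cC_m\otimes\LL^{-1})\boxtimes\Q_\C$. For $u\ne0$ this line lies in $\Omega$, and on it $e$ is the double cover $s=u^2$. Descending by means of (\ref{equetale}), we get
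\begin{equation}\label{equdelta}
\Delta^!\cA_{2m}|_{s\neq0}\cong\big(\cC_m^+\boxtimes\Q\,\oplus\,\cC_m^-\boxtimes\mathrm{sgn}\big)\otimes\LL^{-1},
\end{equation}
where $\cC_m^\pm$ are the eigenspaces of $\sigma$.

By (\ref{equsym3}) and Lemma \ref{lemsupport}, $\cB_{2m}\otimes\LL^{-1/2}$ is a direct summand of $\Delta^!\cA_{2m}$. The functors $\boxtimes\,\Q[1]$ and $\boxtimes\,\mathrm{sgn}[1]$ are fully faithful on modules, and there are no non-zero maps between their images. Hence $\cB_{2m}|_{s\neq0}$ has the stated form.

Finally, take the $!$-restriction of (\ref{equsym3}) to the submonoid $\bigsqcup_mM_{2m}\times\{(t^2-s)^m\}$, for $s\neq0$. The sum map is finite, and a sum lies in this submonoid only if its terms do, so this restriction commutes with $\Sym$. The same holds with $s$ varying in $\C^*$, and so the monodromy acts diagonally on the symmetric powers. By (\ref{equdelta}) the left hand side becomes $\bigoplus\cC_m$, with monodromy $\sigma$. The module $\cB_{2m}$ becomes $P_m(-1)[-1]$. This is (\ref{equsym2}).
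\end{proof}

\subsection{Proof of Theorem \ref{thmstructure}}
The dimension of $M_n$ follows from Proposition \ref{propsmall}, so it remains to identify $B_n$. Let $i\colon M_n\to M_n\times\C$ be the zero section and let $j$ be the inclusion of its complement. Contraction and the self-duality of $\cB_n$ give
\[
B_n\cong i^!\cB_n,\qquad \mathbb DB_n\cong i^*\cB_n .
\]
In particular $B_n$ lies in perverse degrees $\ge0$.

Over $M_n^\circ$ only the linear term of (\ref{equsym1}) is present, and $p_!\Q$ has total cohomology $\bigoplus_{l\ge1}\LL^{-l}$. Comparing degrees from the top down gives $B_n|_{M_n^\circ}\cong\Q\otimes\LL^{-(rn^2+1)/2}$.

Let $V\notin M_n^\circ$, and suppose that the stalk of $B_n$ at $V$ is non-zero in degree $l$. The complex $B_n\otimes\LL^{-1/2}$ is a summand of $p_!\Q\otimes\LL^{-rn^2/2}$, and $H^*_c(p^{-1}(V))$ vanishes above twice the dimension. By Proposition \ref{propsmall},
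\[
l\le2\dim p^{-1}(V)-rn^2+1<-\delta(V).
\]
So the restriction of $B_n$ to $M_n\setminus M_n^\circ$ lies in perverse degrees $\le-1$. It follows that $B_n$ is perverse and has no non-zero quotient supported on $M_n\setminus M_n^\circ$. Dually, $\mathbb DB_n$ has no non-zero subobject supported there.

Apply $pr_!$ to the triangle $j_!j^*\cB_n\to\cB_n\to i_*i^*\cB_n$. Put $P^+=P^+_{n/2}$ for even $n$ and $P^+=0$ for odd $n$. Since $H^*_c(\C^*,\mathrm{sgn})=0$, Proposition \ref{propcover} shows that the first term becomes $P^+\otimes H^*_c(\C^*)[1]$. We obtain an exact sequence
\[
0\to P^+\to B_n\to\mathbb DB_n\to P^+(-1)\to0 .
\]
By (\ref{equsym2}), $P^+$ is supported on the closed set $\{V\cong V\omega\}$, which misses $M_n^\circ$. The image of $B_n\to\mathbb DB_n$ therefore extends $B_n|_{M_n^\circ}$, and it has no non-zero subobject or quotient supported on the complement. Hence it is $IC_{M_n}\otimes\LL^{-(rn^2+1)/2}$. \qed

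\section{Counting homomorphisms}\label{seccounting}

\subsection{Reduction to finite fields}\label{secreduction}
To treat $GL_n$ and $SL_n$ together, we push forward along the monoid homomorphism $\det\colon\bigsqcup_nM_n\to M_1=\Hom(\Gamma,\C^*)$. We work in the rational Grothendieck ring of monodromic mixed Hodge modules on the group $M_1$, under convolution, allowing infinite sums whose weights tend to $-\infty$. The operations $\psi_j$ extend to this ring as its Adams operations. For a variety $X$ over $M_1$, let $[X]$ be the class of the direct image of $\Q_X$ with compact supports. Put
\begin{gather*}
Z=\sum_n(-q^{1/2})^{-rn^2}\frac{[\Hom(\Gamma,GL_n)]}{|GL_n(\F_q)|}T^n,\\
\widehat Z_0=\sum_mq^{-rm^2}\frac{[Y_m]}{|GL_m(\F_q)|^2}T^{2m},\qquad
\widehat Z_1=\sum_mq^{-rm^2}\frac{2[Y_m/\sigma]-[Y_m]}{|GL_m(\F_{q^2})|}T^{2m},
\end{gather*}
where the group orders are regarded as polynomials in $q$.

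The Leray spectral sequence of a torsor under a connected group shows that $Z$ and $\widehat Z_0$ are the classes of the left hand sides of (\ref{equsym1}) and (\ref{equsym2}). In the same way $\widehat Z_1$ is the trace of $\sigma$ on the latter, meaning the class of the invariant part minus that of the anti-invariant part. Here we use that $\sigma$ exchanges the factors of $L$, so that its trace on $H_c^*(L)$ is $|GL_m(\F_{q^2})|$.

The trace of $\sigma$ on $\Sym\mathcal F$ is $\exp\sum_j\frac1j\psi_j\tr(\sigma^j|\mathcal F)$. The class of $\HH$ is $-q^{1/2}/(q-1)$, and that of $\Q(-1)[-1]$ is $-q$. Solving (\ref{equsym1}) and (\ref{equsym2}) for $B_n$ and $P_m^+$, we deduce from Theorem \ref{thmstructure} that
\begin{equation}\label{equic}
[{\det}_!\,IC_{M_n}]=(q-1)(-q^{1/2})^{rn^2}\Coeff_{T^n}\Big(W+\frac{\widehat W_0+\widehat W_1}{2q}\Big),
\end{equation}
where, with subscripts read modulo $2$,
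\[
W=\sum_j\frac{\mu(j)}j\psi_j\log Z,\qquad\widehat W_a=\sum_j\frac{\mu(j)}j\psi_j\log\widehat Z_{ja}.
\]

Each $\psi_j[X]$ is a Newton polynomial in the classes of the symmetric powers of $X$. So, once denominators are cleared, the right hand side of (\ref{equic}) is an integral combination of varieties over $M_1$. (Only integral powers of $q$ occur, since $a^2\equiv a$ modulo $2$ for all $a$.) Theorem \ref{thmkatz} applies both to this combination and to its fibre over $1\in M_1$.

We count its $\F_q$-points weighted by a character $\theta$ of $M_1(\F_q)$. This weighted count is multiplicative under convolution. It sends $\psi_j[X]$ to the count of $X(\F_{q^j})$ weighted by $\theta$ composed with the norm. It sends $2[Y_m/\sigma]-[Y_m]$ to the weighted count of fixed points of $\sigma F$ on $Y_m$, where $F$ is the Frobenius map. We denote the resulting series by a superscript $\theta$.

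Let $q$ be odd. Then $M_1(\F_q)=\{t\in(\F_q^\times)^k\;|\;t_1\cdots t_k=\pm1\}$, and we can write $\theta(t)=\prod\theta_i(t_i)$. To give $\theta$ is the same as to give the $k-1$ ratios $\theta_i/\theta_k$ and the sign $\epsilon=\theta_k(-1)$. The ratios generate a cyclic group $\mu_d$, whose order we denote by $d$. We view $\theta_i$ as a character of general linear groups over $\F_q$ and $\F_{q^2}$, through the determinant and the norm.

\subsection{Frobenius--Schur indicators}
The proof of the next lemma follows the method of Prasad \cite{pra}.

\begin{lemma}\label{lemindicator}
Let $\chi$ be an irreducible character of $G=GL_n(\F_q)$ and let $\alpha$ be a character of $\F_q^\times$. Then $\nu_\alpha(\chi)=|G|^{-1}\sum_x\alpha(\det x)\chi(x^2)$ equals $\alpha(-1)^{\lfloor n/2\rfloor}$ if $\overline\chi=\chi\alpha$, and is zero otherwise.
\end{lemma}
\begin{proof}
The function $\chi(x^2)$ is the character of $\Sym^2\chi-\Lambda^2\chi$. So $\nu_\alpha(\chi)=0$ unless $\overline\chi=\chi\alpha$. In that case there is a non-degenerate form $\beta$, unique up to scale, with $\beta(gv,gv')=\alpha(\det g)^{-1}\beta(v,v')$, and it satisfies $\beta(v',v)=\nu_\alpha(\chi)\beta(v,v')$.

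By Zelevinsky \cite[\textsection12]{zel}, the upper unitriangular group has a linear character, depending only on the entries just above the diagonal, which occurs exactly once in $\chi$. Let $v$ span its eigenline. The matrix $s=\mathrm{diag}(1,-1,1,\dots)$ inverts this character, so $sv$ spans the eigenline of the inverse character and $\beta(v,sv)\ne0$. Now $\beta(sv,v)=\beta(sv,s^2v)=\alpha(\det s)\beta(v,sv)$.
\end{proof}

\begin{proposition}\label{propsums}
Let $\gamma_0=\prod_i\theta_i(-1)$. The three weighted counts of $\Hom(\Gamma,GL_n(\F_q))$, $Y_m(\F_q)$ and $Y_m^{\sigma F}$, divided by the group orders appearing in $Z$, $\widehat Z_0$ and $\widehat Z_1$, are respectively
\[
\gamma_0^{\lfloor n/2\rfloor}\sum_{\overline\chi=\chi\theta_i}\Big(\frac{|GL_n(\F_q)|}{\chi(1)}\Big)^{r},\quad
\gamma_0^m\sum_{\chi\theta_i=\chi\theta_k}\Big(\frac{|GL_m(\F_q)|}{\chi(1)}\Big)^{2r},\quad
\gamma_0^m\sum_{\overline\chi=\chi^F\theta_i}\Big(\frac{|GL_m(\F_{q^2})|}{\chi(1)}\Big)^{r}.
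\]
Each sum is over the irreducible characters of the group shown which satisfy the condition for all $i$.
\end{proposition}
\begin{proof}
For class functions $f_i=\sum_\chi c_i(\chi)\overline\chi$ on a finite group $G$, orthogonality gives
\begin{equation}\label{equconv}
\frac1{|G|}\sum_{h_1\cdots h_k=1}\prod_if_i(h_i)=\sum_\chi\Big(\frac{|G|}{\chi(1)}\Big)^{r}\prod_ic_i(\chi).
\end{equation}
For the first count take $f_i(h)=\sum_{x^2=h}\theta_i(x)$. Then $c_i=\nu_{\theta_i}$, and Lemma \ref{lemindicator} applies. In the other two counts, the factor $\gamma_0^m$ comes from $\det x_i=(-1)^m\det(y_iz_i)$.

For the second count let $G=GL_m(\F_q)$ and $h_i=y_iz_i$. The equations become $\prod h_i=1$ and $\prod z_ih_iz_i^{-1}=1$. For fixed $h_i$, Frobenius' formula says that the latter has $|G|^{k-1}\sum_\chi\chi(1)^{-r}\prod_i\chi(h_i)$ solutions. Now apply (\ref{equconv}) to $f_i=\chi\theta_i$.

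For the third count let $G=GL_m(\F_{q^2})$ and $H=GL_m(\F_q)$. We must count the solutions of $\prod y_iF(y_i)=1$ in $G$. The number of $y$ with $yF(y)=h$ is a class function of $h$. It vanishes unless $h$ is conjugate to $F(h)$, that is, to an element of $H$. If $h\in H$, then every solution commutes with $h$, and one solution exists in $\F_{q^2}[h]$ by surjectivity of the norm. Lang's theorem for the connected centraliser of $h$ then shows that there are $|C_G(h)|/|C_H(h)|$ solutions. Elements of $H$ which are conjugate in $G$ are conjugate in $H$, so this class function is the permutation character of $G/H$. By Gow's theorem \cite{gow}, that character is the sum of the irreducible $\chi$ with $\overline\chi=\chi^F$, each taken once. Multiply it by an extension of $\theta_i$ from $\F_q^\times$ to $\F_{q^2}^\times$, composed with the determinant, and apply (\ref{equconv}).
\end{proof}

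\subsection{Characters of $GL_n(\F_q)$}
We recall the classification of the irreducible characters \cite[Chapter IV]{mac}. Let $\Theta$ be the direct limit of the character groups of the $\F_{q^j}^\times$ under the norm maps. It is isomorphic to $\overline\F_q^\times$, and $F$ acts on it by $\gamma\mapsto\gamma^q$. The irreducible characters $\chi_\Lambda$ of $GL_n(\F_q)$ correspond to the $F$-invariant maps $\Lambda$ from $\Theta$ to partitions with $\sum_\gamma|\Lambda(\gamma)|=n$. Their degrees are given by
\begin{equation}\label{equdegree}
\frac{|GL_n(\F_q)|}{\chi_\Lambda(1)}=q^{n^2/2}\prod_{O\in\Theta/F}\cH_{\Lambda(O)}(q^{|O|}).
\end{equation}
Complex conjugation acts by inversion on $\Theta$, and twisting by $\theta_i$ acts by translation. For $GL_m(\F_{q^2})$ one replaces $F$ by $F^2$, and $\chi\mapsto\chi^F$ acts by $F$.

All characters in Proposition \ref{propsums} have $\Lambda$ invariant under $\mu_d$. So $Z^\theta,\widehat Z_0^\theta,\widehat Z_1^\theta$ are series in $T^d$. The same is true of $W^\theta,\widehat W_0^\theta,\widehat W_1^\theta$, because passing to $\F_{q^j}$ leaves $d$ unchanged. It replaces $\epsilon$ by $\epsilon^j$.

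For trivial $\theta$, the first formula below is a form of the main count of \cite{lerv} for closed surfaces.

\begin{proposition}\label{proplog}
Suppose that $2d$ divides $q-1$, and let $o\in\{1,2\}$ be the order of $\epsilon$. Then
\begin{gather*}
W^\theta=\frac{q-1}2(V_d+U_{2d,2})+2U_{\lcm(d,o),o}-U_{2d,o},\\
\widehat W_0^\theta=(q-1)V_d,\qquad\widehat W_1^\theta=(q+1)U_{2d,2},
\end{gather*}
where for $\epsilon=-1$ we replace $T^2$ by $(-1)^kT^2$ on the right hand sides.
\end{proposition}
\begin{proof}
The elements of $\mu_d$ are squares of characters of $\F_q^\times$. Hence $\theta_i(-1)=\epsilon$ for all $i$, and $\gamma_0=\epsilon^k$. Our plan is to write each logarithm as $\sum_j\frac1j\psi_j(\,\cdot\,)$, with $j$-th term the asserted formula for the sign $\epsilon^j$. For $\widehat Z_1^\theta$ the $j$-th term will be the formula for $\widehat W_j^\theta$. Since this holds over every extension of $\F_q$, the proposition follows by M\"obius inversion. We use repeatedly the inverse of the definition of $U_{N,o}$:
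\begin{equation}\label{equinverse}
\log Z_{N,o}=\sum_j\frac1j\psi_jU_{N,\,o/\gcd(o,j)} .
\end{equation}
When $\epsilon=-1$, only even ranks occur below, and the factor $\gamma_0^{n/2}$ is the substitution $T^2\mapsto(-1)^kT^2$. On $\psi_j$ of a series in $T^2$, this substitution commutes with $\psi_j$ for odd $j$ and is trivial for even $j$, as required. We therefore suppress it, except at one place where it acts differently.\\

{\bf The series $Z^\theta$.} Here $\Lambda$ is invariant under the group $D$ generated by the maps $\gamma\mapsto\theta_i^{-1}\gamma^{-1}$. This is a dihedral group of order $2d$, with rotation group $\mu_d$, and it commutes with $F$. By (\ref{equdegree}), $Z^\theta$ is a product over the $F$-orbits on $\Theta/D$. The group $D$ acts freely outside the set $\Theta^s=\{\gamma\;|\;\theta_k\gamma^2\in\mu_d\}$, which consists of two orbits of size $d$. On $\Theta^s$ the map $F$ is multiplication by $\epsilon$, where $-1$ denotes the element of order $2$ in $\Theta$.

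Consider an $F$-orbit of size $e$ consisting of free $D$-orbits. For $\gamma$ in one of them we have $F^e\gamma=g\gamma$ for some $g\in D$, say of order $o(g)$. The $2de$ points involved form $2d/o(g)$ orbits of $F$, each of size $e\,o(g)$. They contribute the factor $\psi_eZ_{2d,o(g)}$. By (\ref{equinverse}), the logarithm of the product of all these factors is
\begin{equation}\label{equfree}
\sum_j\frac1j\cdot\frac1{2d}\sum_{g\in D}\big|\{\gamma\notin\Theta^s\;|\;F^j\gamma=g\gamma\}\big|\;\psi_jU_{2d,o(g)} .
\end{equation}
The equation $F^j\gamma=g\gamma$ has $q^j-1$ solutions in $\Theta$ if $g$ is a rotation, and $q^j+1$ if $g$ is a reflection. If $\epsilon^j\notin\mu_d$, none of them lie in $\Theta^s$. If $\epsilon^j\in\mu_d$, the number lying in $\Theta^s$ is $2d$ for $g=\epsilon^j$, zero for the other rotations, and $2$ for each reflection. So the $j$-th term of (\ref{equfree}) is $\frac1j\psi_j$ of
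\[
\frac{q-1}2(V_d+U_{2d,2})+\begin{cases}-U_{2d,o(\epsilon^j)}&\text{if }\epsilon^j\in\mu_d,\\ U_{2d,2}&\text{otherwise.}\end{cases}
\]

It remains to add the contribution of $\Theta^s$. If $\epsilon\in\mu_d$, each of its two orbits is $F$-stable and contributes $Z_{d,o}$. This adds $2U_{d,o(\epsilon^j)}$ to the $j$-th term. Otherwise $\epsilon=-1$, $d$ is odd, and $F$ exchanges the two orbits. Their contribution, including the sign, is
\[
\sum_\lambda\cH_\lambda(q^2)^{dr}\big((-1)^kT^2\big)^{d|\lambda|}=\psi_2Z_{d,1}.
\]
This adds $2U_{d,1}$ to the $j$-th term for even $j$, and nothing for odd $j$. In all cases we obtain the asserted formula.\\

{\bf The series $\widehat Z_0^\theta$.} This is a product over the $F$-orbits on $\Theta/\mu_d$. An orbit of size $e$, on which $F^e$ acts through $g\in\mu_d$, contributes $\psi_eZ_{2d,o(g)}$. As in (\ref{equfree}), $\log\widehat Z^\theta_0=\sum_j\frac1j\psi_j\big((q-1)V_d\big)$.\\

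{\bf The series $\widehat Z_1^\theta$.} Now $\Lambda$ is invariant under $\mu_d$ and under $F'\gamma=\theta_k^{-1}\gamma^{-q}$. Note that $F'^2=F^2$. Consider an $F'$-orbit of size $e$ on $\Theta/\mu_d$. For $\gamma$ above it we have $F^e\gamma=g\gamma$, where $g\in D$ is a rotation if $e$ is even and a reflection if $e$ is odd. In either case the $de$ points above the orbit form $2d/o(g)$ orbits of $F^2$, each of size $e\,o(g)/2$. By (\ref{equdegree}) over $\F_{q^2}$, they contribute $\psi_eZ_{2d,o(g)}$. The map $F'^j$ has $q^j+1$ fixed points on $\Theta/\mu_d$ for odd $j$, and it equals $F^j$ for even $j$. Therefore
\[
\log\widehat Z_1^\theta=\sum_{j\text{ odd}}\frac1j\psi_j\big((q+1)U_{2d,2}\big)+\sum_{j\text{ even}}\frac1j\psi_j\big((q-1)V_d\big).\qedhere
\]
\end{proof}

\section{Computations for $GL_n$ and $SL_n$ character varieties}\label{seccomput}

Fix $n$. As in \cite{bahe}, we work over a ring containing $1/2n$ and a primitive $2n$-th root of unity, so that only fields with $q=1\;(\mathrm{mod}\;2n)$ occur. If $d$ does not divide $n$, the $\theta$-weighted count of (\ref{equic}) is zero. If $d$ divides $n$, Proposition \ref{proplog} shows that it equals
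\begin{equation}\label{equtheta}
\epsilon^{k\lfloor n/2\rfloor}(q-1)(-q^{1/2})^{rn^2}\Coeff_{T^n}G_{d,o}.
\end{equation}

\subsection{Case of $GL_n$}
The total number of points is obtained by taking $\theta$ trivial, so that $d=o=1$. Theorem \ref{thmkatz} gives the first formula of Theorem \ref{thmall}.

\subsection{Case of $SL_n$}
The variety $\widetilde M_n$ is the fibre of $\det\colon M_n\to M_1$ over $1$. The tensor product map $M_1\times\widetilde M_n\to M_n$ is the base change of the $n$-th power map of $M_1$, so it is \'etale. Hence $IC_{M_n}$ restricts to $IC_{\widetilde M_n}$, and $IH^*_c(\widetilde M_n)$ is the stalk of ${\det}_!\,IC_{M_n}$ at $1$.

The number of points over $1$ is the average of (\ref{equtheta}) over the $2(q-1)^{k-1}$ characters $\theta$. For each $d|n$ and each sign $\epsilon$ there are $J_{k-1}(d)$ such characters. By Theorem \ref{thmkatz}, this completes the proof of Theorem \ref{thmall}.

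\subsection{Odd rank}
Every term of $G_{d,o}$ is a series in $T^2$, except for the term $2U_{d,1}$ of $G_{d,1}$ when $d$ is odd. For odd $n$ only odd $j$ contribute to its coefficient, so $\Coeff_{T^n}U_{d,1}=(-1)^rK_{dr,n/d}$. This gives the formulas of Theorem \ref{thmodd}. If $\lambda'$ is the dual partition, then $\cH_\lambda(1/q)=(-1)^{|\lambda|}\cH_{\lambda'}(q)$. Hence $K_{a,l}(1/q)=(-1)^aK_{a,l}(q)$ for odd $l$, and the stated symmetry follows.

\subsection{Euler characteristics}
The function $\cH_\lambda$ vanishes to order $|\lambda|$ at $q=1$. So the coefficient of $T^{Nl}$ in $\log Z_{N,o}$ vanishes to order at least $rlN/o$, which exceeds $r$ unless $l=1$ and $N=o$. Thus in the formula for $IE(\widetilde M_n)$ only $U_{1,1}$ and $U_{2,2}$ survive at $q=1$. Their contributions are
\[
\frac{\Coeff_{T^n}U_{1,1}}{(q-1)^r}\Big|_{q=1}=(-1)^k\mu(n)n^{k-3},\qquad
\frac{\Coeff_{T^n}U_{2,2}}{(q-1)^r}\Big|_{q=1}=-2\mu(n)n^{k-3}\quad(n\text{ even}).
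\]
At $q=1$ the series $G_{1,1}$ contains $2U_{1,1}+U_{2,2}$, and each of $G_{1,2}$ and $G_{2,2}$ contains $2U_{2,2}$. No other $G_{d,o}$ contains either term. For odd $n$ we get $\mu(n)n^{k-3}$. For even $n$, since $1+J_{k-1}(2)=2^{k-1}$, we get $\big((-1)^k-1-(-2)^k\big)\mu(n)n^{k-3}$. This proves Theorem \ref{thmeuler}.

\subsection{Ranks $2$ and $3$}
For $n=2$, Theorem \ref{thmall} reads:
\[
\frac{IE(M_2)}{(q-1)^{k-1}}=2(q^3-q)^r+2(q^2-1)^r+\frac{q-4-q^{-1}}2(q^2-q)^r+\Big(\frac{q+q^{-1}}2-(-1)^k\Big)(q^2+q)^r .
\]
If $k$ is even, then:
\begin{align*}
IE(\widetilde M_2)&=(q^3-q)^r+(q^2-1)^r+\Big(\frac{q-q^{-1}}2+2^{k-1}-2\Big)(q^2-q)^r\\
&\qquad+\Big(\frac{q+q^{-1}}2+2^{k-1}-1\Big)(q^2+q)^r .
\end{align*}
If $k$ is odd, then:
\[
IE(\widetilde M_2)=(q^3-q)^r+(q^2-1)^r+(2^{k-1}-2)(q^2-q)^r-(2^{k-1}-1)(q^2+q)^r .
\]
For $k=3$ we find $IE(\widetilde M_2)=q^3-6q-1$, which coincides with the ordinary $E$-polynomial given in \cite{bahe}. We also find $IE(M_2)=(q-1)^2(3q^3+q^2+q-1)$. The leading coefficient matches the three irreducible components that occur in this exceptional case \cite{bech}.

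For $n=3$, Theorem \ref{thmodd} gives:
\begin{align*}
IE(\widetilde M_3)&=(q^8-q^6-q^5+q^3)^r+(q^6-q^5-q^3+q^2)^r+(q^5-q^3-q^2+1)^r\\
&\qquad-(q^6-q^5-q^4+q^3)^r-(q^5-q^4-q^3+q^2)^r\\
&\qquad+\Big(3^{k-1}-\frac23\Big)(q^5-2q^4+q^3)^r-\frac13(q^5+q^4+q^3)^r .
\end{align*}
When $k=3$ this is $q^8-q^6+7q^5-15q^4+7q^3-q^2+1$.

\end{document}
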